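\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

\begin{document}

\title[Extension problem and Bernstein functions]{Extension problem and Bernstein functions:\\ sectorial operators and Krein strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extension theorem of Gal\'e, Miana and Stinga recovers the fractional powers of the generator of a tempered integrated semigroup from a second order equation. We prove such a theorem for complete Bernstein functions of arbitrary densely defined sectorial operators on Banach spaces, with uniqueness and with the exact domain. In this generality bounded solutions need not exist. The problem is well posed in the class $O(y^\gamma)$, for all strings and all operators of angle $\omega\in[\pi/2,\pi)$, if and only if $|2\gamma-1|<\sin\omega$. We also find the sharp size condition on the Bernstein function that makes the solutions bounded.
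\end{abstract}

\maketitle

\section{Introduction and main results}

L. Caffarelli and L. Silvestre \cite{CS} showed that, for $L=-\Delta$ and $0<\sigma<1$, the nonlocal operator $L^\sigma$ can be read off the solution of
\begin{equation}\label{bessel}
u_{zz}+\tfrac{1-2\sigma}{z}\,u_z=Lu\quad(z>0),\qquad u(0)=f.
\end{equation}
Namely, with $c_\sigma=4^{-\sigma}\Gamma(-\sigma)/\Gamma(\sigma)$,
\begin{equation}\label{classical}
\lim_{z\to0^+}\frac{u(z)-f}{z^{2\sigma}}=c_\sigma L^\sigma f=\frac1{2\sigma}\lim_{z\to0^+}z^{1-2\sigma}u_z(z).
\end{equation}
P. R. Stinga and J. L. Torrea \cite{ST} treated nonnegative selfadjoint operators. J. E. Gal\'e, P. J. Miana and Stinga \cite[Theorem 1.1]{GMS} passed to Banach spaces. When $-L$ generates a tempered $\alpha$-times integrated semigroup, they constructed a bounded solution of \eqref{bessel} and proved \eqref{classical} for $f$ in the domain $\D(L)$.

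That theorem has since been developed in two directions. The first keeps the equation and enlarges the class of operators. After the Hilbert space results of W. Arendt, A. F. M. ter Elst and M. Warma \cite{AEW}, J. Meichsner and C. Seifert \cite{MS} proved existence and uniqueness of bounded solutions of \eqref{bessel} for all densely defined sectorial operators, and identified the Dirichlet-to-Neumann map with a multiple of $L^\sigma$. Sharp results for higher powers are due to A. Biswas and Stinga \cite{BS}. The second direction replaces the power weight by an arbitrary Krein string, and $\la^\sigma$ by a complete Bernstein function. This was done by M. Kwa\'snicki and J. Mucha \cite{KM} for the Laplacian, in \cite{AH,BLS} for diffusion operators and Dirichlet spaces, and by D. Hauer and D. Lee \cite{HL} for generators of contraction semigroups on Banach spaces, with data in $\D(L)$.

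As far as we know, the second direction has not gone beyond bounded semigroups. It leaves out operators such as $i\Delta$ and $\partial_x^3$ on $L^p$, $p\ne2$, which motivated \cite{GMS}, and all operators of angle larger than $\pi/2$. There is a real obstruction: for a general string the problem may have no bounded solution, even if $-L$ generates a tempered once integrated semigroup (Subsection \ref{optimal}). In this paper we determine the growth conditions that should replace boundedness, and we prove the extension theorem for all strings and all sectorial operators at once.

We need some notation. Let $X$ be a complex Banach space and $S_\theta=\{\la\neq0:|\arg\la|<\theta\}$. A closed, densely defined operator $L$ on $X$ is \emph{sectorial of angle} $\omega<\pi$ if its spectrum lies in $\overline{S_\omega}$ and $\la(\la-L)^{-1}$ is bounded outside $\overline{S_\theta}$ for each $\theta\in(\omega,\pi)$. We do not take $\omega$ minimal, so it is no restriction to assume $\omega\ge\pi/2$.

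A \emph{string} is a Radon measure $m\geq0$ on $[0,\infty)$ whose mass function $M(y)=m([0,y])$ satisfies $M(0)=0<M(y)$ for $y>0$. For $\la>0$, let $y\mapsto\ph_y(\la)$ be the bounded solution of $\ph''=\la\ph\,m$ with $\ph_0=1$, and put $\psi(\la)=-\ph_0'(\la)$. Throughout, $\ph'$ and $u'$ denote right derivatives in $y$. Both $\ph_y$ and $\psi$ extend holomorphically to $S_\pi$. By Krein's theorem (see \cite{KW} or \cite[Chapter 15]{SSV}), $m\mapsto\psi$ is a bijection onto the set of unbounded functions of the form
\begin{equation}\label{cbf}
\psi(\la)=\int_{(0,\infty)}\frac{\la}{\la+s}\,\mu(ds),\qquad \mu\ge0,\quad\int\frac{\mu(ds)}{1+s}<\infty.
\end{equation}
Following F. Hirsch \cite{Hi}, $\psi(L)$ is the closure of the operator $f\mapsto\int L(s+L)^{-1}f\,\mu(ds)$ defined on $\D(L)$. The extension problem with datum $f\in X$ is
\begin{equation}\label{ext}
\begin{cases}
u''=Lu\,m&\text{on }(0,\infty),\\
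(1+L)^{-1}(u(y)-f)\to0&\text{as }y\to0^+.
\end{cases}
\end{equation}
A \emph{solution} is a map $u:(0,\infty)\to\D(L)$, continuous for the graph norm, which satisfies \eqref{ext}, the equation being understood in the sense of distributions. Finally, set
\[
\gamma_\omega=\frac{1-\sin\omega}{2},\qquad \pi/2\le\omega<\pi.
\]

\begin{theorem}\label{main}
Let $L$ be sectorial of angle $\omega\in[\pi/2,\pi)$, let $m$ be any string, and let
\begin{equation}\label{range}
\gamma_\omega<\gamma<1-\gamma_\omega.
\end{equation}
For every $f\in X$, problem \eqref{ext} has exactly one solution with $\|u(y)\|=O(y^\gamma)$ as $y\to\infty$. It does not depend on $\gamma$, it is continuous with values in $\D(L^k)$ for every $k$, and $\|u(y)\|\le Cy^\gamma\|f\|$ for $y\ge1$. For any $\theta\in(\omega,\pi)$, with $\partial S_\theta$ oriented downwards,
\begin{equation}\label{formula}
u(y)=(1-y\psi(L))(1+L)^{-2}f+\frac1{2\pi i}\int_{\partial S_\theta}\rho_y(\la)(\la-L)^{-1}f\,d\la,
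\end{equation}
where $\rho_y(\la)=\ph_y(\la)-(1-y\psi(\la))(1+\la)^{-2}$.

Moreover, $f\in\D(\psi(L))$ if and only if $(f-u(y))/y$ converges weakly along some sequence $y\to0^+$. In that case, in norm,
\begin{equation}\label{quotient}
\lim_{y\to0^+}\frac{f-u(y)}{y}=\psi(L)f,\qquad \sup_{y>0}\frac{\|f-u(y)\|}{y}\le C_L\|\psi(L)f\|,
\end{equation}
with $C_L$ independent of the string. If $f\in\D(L)$, then also
\begin{equation}\label{neumann}
-\lim_{y\to0^+}u'(y)=\psi(L)f.
\end{equation}

Conversely, if $\gamma\in\R$ does not satisfy \eqref{range}, then existence or uniqueness in the class $O(y^\gamma)$ fails for some string and some bounded sectorial operator of angle $\omega$ on a Hilbert space.
\end{theorem}

\begin{remark}
Thus $\gamma=1/2$ works for every sectorial operator and every string, and no other exponent does. By \eqref{quotient}, $u(y)\to f$ in norm when $f\in\D(\psi(L))$. For general $f\in X$ this can fail (Remark \ref{weak}), which explains the form of the boundary condition in \eqref{ext}.
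\end{remark}

For fractional powers more is true: the solution is bounded, it attains every datum in norm, and \eqref{neumann} holds on the whole domain. The second theorem derives these properties from the usual weak scaling conditions. They ask for constants $K\ge1$ and $0<\beta<1$ such that
\begin{align}
\psi(sr)&\le Ks^\beta\psi(r),\qquad s\ge1,\label{upper}\\
\psi(sr)&\ge K^{-1}s^\beta\psi(r),\qquad s\ge1.\label{lower}
\end{align}

\begin{theorem}\label{scaling}
Let $L$, $m$ and $u$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If \eqref{upper} holds for $r\ge1$, then $u(y)\to f$ as $y\to0^+$ for every $f\in X$. If it holds for all $r>0$, then also $\sup_{y>0}\|u(y)\|\le C\|f\|$.
\item[(ii)] If \eqref{lower} holds for $r\ge1$, then $u'(y)$ converges as $y\to0^+$ if and only if $f\in\D(\psi(L))$, and \eqref{neumann} holds for all such $f$.
\item[(iii)] Suppose that no choice of $K$ and $\beta$ makes \eqref{upper} true for all $r>0$, and let $\pi/2<\omega<\pi$. Then there are a string whose function $\tilde\psi$ satisfies $\psi/4\le\tilde\psi\le10\psi$ on $(0,\infty)$, a normal operator of angle $\omega$ on $\ell^2$, and a datum for which \eqref{ext} has no bounded solution.
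\end{itemize}
\end{theorem}

The plan of the proof comes from \cite{GMS}: solve the equation in a Banach algebra and transfer it to $X$ by a homomorphism. Our algebra is the Hardy--Sobolev algebra of C. Batty, A. Gomilko and Yu. Tomilov \cite{BGT}. Since there is no formula for $\ph_y$, two estimates take the place of the kernel computations. Lemma \ref{growth} gives the sharp growth of $\ph_y(\la)$ on sectors, uniformly over all strings. Lemma \ref{key} turns pointwise bounds for such functions into norm bounds in the algebra, so that no $H^\infty$-calculus is needed.

Section \ref{Sec:appl} contains examples, a Poisson formula for integrated semigroups and the proof of the converse part of Theorem \ref{main}. The scalar estimates are in Section \ref{Sec:functions}, and the functional calculus is recalled in Section \ref{Sec:calculus}. Both theorems are proved in Section \ref{Sec:proof}. An appendix covers the complete Bernstein functions not listed above. Constants $C$ may differ at each occurrence.

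\section{Applications and related results}\label{Sec:appl}

We write $R=(1+L)^{-1}$, and $U(y)f$ for the solution \eqref{formula}.

\subsection{Fractional powers and other functions}
For $m(dy)=(2\sigma)^{-2}y^{1/\sigma-2}dy$, the substitution $y=z^{2\sigma}$ turns the equation in \eqref{ext} into \eqref{bessel}, and $\psi(\la)=-c_\sigma\la^\sigma$. Both scaling conditions hold, and \eqref{quotient}, \eqref{neumann} become \eqref{classical}. So for real $z$ and $0<\sigma<1$ we recover the extension theorems of \cite{GMS} and \cite{MS}. Those papers also continue $u$ holomorphically in $z$. This has no counterpart for general strings, since $u'$ may jump at the atoms of $m$.

Both conditions also hold for positive combinations of powers $\la^\sigma$, $0<\sigma<1$. The function $\log(1+\la^\sigma)$ satisfies \eqref{upper} for all $r>0$, and $(1+\la)^\sigma-1$ satisfies both conditions for $r\ge1$. Theorem \ref{main} needs no condition, and applies for instance to $\la/\log(1+\la)-1$.

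\subsection{Integrated semigroups}
Suppose that $-L$ is densely defined and generates a tempered $\alpha$-times integrated semigroup, that is, $\|T_\alpha(t)\|\le Ct^\alpha$ and
\[
(z+L)^{-1}f=z^\alpha\int_0^\infty e^{-zt}T_\alpha(t)f\,dt,\qquad\Re z>0.
\]
Then $L$ is sectorial of angle $\pi/2$, and \eqref{range} reads $0<\gamma<1$. This covers $i\Delta$ on $L^p(\R^n)$, $\partial_x^3$ on $L^p(\R)$, $1<p<\infty$, and the other generators listed in \cite[Section 2]{GMS}.

Let $W^\alpha$ be the Weyl derivative, and let $\mathcal T=\mathcal T^{(\alpha)}(t^\alpha)$ be the convolution Banach algebra on $(0,\infty)$ normed by $\int_0^\infty|W^\alpha h|\,t^\alpha dt$. The formula $\pi_\alpha(h)f=\int_0^\infty W^\alpha h(t)T_\alpha(t)f\,dt$ defines a bounded homomorphism on $\mathcal T$; see \cite[Sections 3 and 4]{GMS}. The Poisson formulas of \cite{GMS} and \cite{HL} have the following common extension.

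\begin{corollary}
For every string and $y>0$, the function $\ph_y$ is the Laplace transform of some $h_y\in\mathcal T$, and
\[
u(y)=\int_0^\infty W^\alpha h_y(t)\,T_\alpha(t)f\,dt,\qquad f\in X.
\]
\end{corollary}

\begin{proof}
For $\Re z>0$, the function $e_z(t)=e^{-zt}$ has norm $C|z|^\alpha(\Re z)^{-\alpha-1}$, and $\pi_\alpha(e_z)=(z+L)^{-1}$. Hence $e_1-se_s*e_1=e_s-e_s*e_1$ has norm at most $C/(1+s)$. Its integral $k$ against $\mu(ds)$ lies in $\mathcal T$, and $\pi_\alpha(k)=\psi(L)R$. By \eqref{rho} below,
\[
h_y=e_1*e_1-y\,k*e_1-\frac1{2\pi i}\int_{\partial S_{3\pi/4}}\rho_y(\la)e_{-\la}\,d\la
\]
converges in $\mathcal T$, and \eqref{formula} gives $\pi_\alpha(h_y)=U(y)$. Taking for $L$ a positive number identifies the Laplace transform of $h_y$.
\end{proof}

\subsection{Optimality of the exponents}\label{optimal}
Assuming the direct part of Theorem \ref{main}, we prove the converse part. One string is enough: $m(dy)=(1+y)^{-2}dy$. The scalar equation has the solutions $(1+y)^{(1\pm\sqrt{1+4\la})/2}$, so
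\[
\psi(\la)=\sqrt{\la+1/4}-1/2,\qquad\ph_y(\la)=(1+y)^{-\psi(\la)}.
\]
Let $\la_0=\frac12|\cos\omega|e^{i\omega}$. Then $1+4\la_0=-e^{2i\omega}$, and the two solutions have moduli $(1+y)^{1-\gamma_\omega}$ and $(1+y)^{\gamma_\omega}$. Their difference solves \eqref{ext} for $X=\C$, $L=\la_0$ and $f=0$. Hence uniqueness fails for $\gamma\ge1-\gamma_\omega$.

Let $\gamma\le\gamma_\omega$. A solution which is $O(y^\gamma)$ is $O(\sqrt y)$, so it equals $U(y)f$. Let $J$ be the nilpotent Jordan block on $\C^2$. If $\omega>\pi/2$, take $L=\la_0+J$. Then
\[
U(y)f=(1+y)^{-\psi(\la_0)}\big(f-\partial_\la\psi(\la_0)\log(1+y)Jf\big),
\]
which is not $O(y^{\gamma_\omega})$ when $Jf\ne0$.

If $\omega=\pi/2$, take $L=\bigoplus_{n\ge1}\frac in(1+J)$ on $\ell^2(\C^2)$. An integration by parts in each block gives $\|\int_0^te^{-sL}ds\|\le3t$, so $-L$ generates a tempered once integrated semigroup. For $\log(1+y)=n^2$, the off-diagonal entry of the $n$th block of $U(y)$ has modulus
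\[
n\,|\partial_\la\psi(i/n)|\,e^{-n^2\Re\psi(i/n)}\sim n/e,
\]
because $\psi(\la)=\la-\la^2+O(\la^3)$. By the uniform boundedness principle, $U(y)f$ is unbounded on $[1,\infty)$ for some $f$. So existence fails in this case too.

\section{Functions in Hardy--Sobolev algebras}\label{Sec:functions}

From now on $\la=re^{i\vartheta}\in S_\pi$ and $\kappa=\cos(\vartheta/2)$. For $0<\theta<\pi$, let $\Hc_\theta$ be the Banach algebra of holomorphic functions on $S_\theta$ with finite norm
\[
\|g\|_\theta=\sup_{S_\theta}|g|+\sup_{|\vartheta|<\theta}\int_0^\infty|\partial_\la g(re^{i\vartheta})|\,dr.
\]

A \emph{complete Bernstein function} $\Psi$ is the sum of $a+b\la$, with $a,b\ge0$, and an integral as in \eqref{cbf}. Equivalently, $\Psi$ is holomorphic on $S_\pi$, nonnegative on $(0,\infty)$, and $\Im\Psi\ge0$ in the upper half-plane. If $\Psi\neq0$ is such a function, so are $\log(1+\Psi)$ and $\la/\Psi$; see \cite[Chapters 6 and 7]{SSV}. We have $\kappa(r+s)\le|\la+s|\le r+s$, and the argument of $\la/(\la+s)$ lies between $0$ and $\vartheta$. Therefore
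\begin{equation}\label{sector}
\kappa\Psi(r)\le|\Psi(\la)|\le\kappa^{-1}\Psi(r),\qquad|\partial_\la\Psi(\la)|\le\kappa^{-2}\partial_r\Psi(r).
\end{equation}
In particular $\|(1+\Psi)^{-1}\|_\theta\le C_\theta$. The norms of $\la/(\la+s)$ and $s/(\la+s)$ do not depend on $s>0$, so
\begin{equation}\label{atoms}
\Big\|\frac{\la}{(\la+s)(1+\la)}\Big\|_\theta\le\frac{C_\theta}{1+s},\qquad\text{and hence}\quad\frac{\Psi}{1+\la}\in\Hc_\theta.
\end{equation}

\begin{lemma}\label{key}
Let $0<\theta<\nu<\pi$ and $c=(1-\theta/\nu)/2$. Let $F=e^{-\Psi}$, where $\Psi$ is a complete Bernstein function, and suppose that $|F|\le K$ on $S_\nu$, with $K\ge1$. Then
\[
|F(\la)|\le KF(r)^c\quad(\la\in S_\theta),\qquad\|F\|_\theta\le C_{\theta,\nu}K.
\]
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $0<\vartheta<\theta$. In the sector $\{0<\arg z<\nu\}$, the harmonic measure of $(0,\infty)$ at $\la$ is $1-\vartheta/\nu$. Inversion in the circle $|z|=r$ shows that $[r,\infty)$ carries half of it, hence at least $c$. On $[r,\infty)$ we have $0<F\le F(r)\le1$. The two-constants theorem gives the first bound. Then, by \eqref{sector},
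\[
\int_0^\infty|\partial_\la F(re^{i\vartheta})|\,dr\le\frac K{\kappa^2}\int_0^\infty e^{-c\Psi(r)}\partial_r\Psi(r)\,dr\le\frac K{c\kappa^2}.\qedhere
\]
\end{proof}

We next construct $\ph$ for complex $\la$. Let $V$ be the Hilbert space of locally absolutely continuous functions $v$ on $[0,\infty)$ with $v'\in L^2(dy)$ and $v\in L^2(m)$. Point evaluations are continuous on $V$ because $m\ne0$. Put $V_0=\{v\in V:v(0)=0\}$ and
\[
\E_\la(v,w)=\int_0^\infty v'\overline{w'}\,dy+\la\int v\overline w\,dm.
\]
This form is coercive:
\begin{equation}\label{coercive}
\Re\big(e^{-i\vartheta/2}\E_\la(v,v)\big)=\kappa\,\E_r(v,v).
\end{equation}
By the Lax--Milgram lemma there is a unique $\ph\in V$ with $\ph(0)=1$ and $\E_\la(\ph,w)=0$ for all $w\in V_0$, and it depends holomorphically on $\la$. We write $\ph(y)$ when $\la$ is fixed and $\ph_y$ for the function of $\la$. It satisfies $\ph''=\la\ph\,m$. With $\psi=-\ph'(0)$, this means
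\begin{equation}\label{volterra}
\ph_y=1-y\psi+\la\int_{(0,y]}(y-x)\ph_x\,m(dx).
\end{equation}

Let $x\ge0$, and let $\chi$ be a smooth compactly supported function equal to $1$ on $[0,x+1]$. Testing with $(1-\chi)\ph\in V_0$, and integrating by parts against $\chi\ph$ on $(x,\infty)$, we get
\begin{equation}\label{energy}
-\ph'(x)\overline{\ph(x)}=\int_x^\infty|\ph'|^2\,dy+\la\int_{(x,\infty)}|\ph|^2\,dm.
\end{equation}
If $\ph(x)=0$, then \eqref{energy} forces $\ph=0$ on $[x,\infty)$. Uniqueness for the Cauchy problem would then give $\ph(0)=0$. So $\ph$ has no zeros, and \eqref{energy} shows that $\psi_x=-\ph_x'/\ph_x$ is a complete Bernstein function, possibly zero. Thus
\begin{equation}\label{exp}
\ph_y=\exp\Big(-\int_0^y\psi_x\,dx\Big).
\end{equation}
For $\la>0$ this is positive and nonincreasing in $y$, so $\ph$ and $\psi$ are the functions of the Introduction. From \eqref{sector}, \eqref{coercive} and \eqref{energy},
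\begin{equation}\label{total}
\E_r(\ph,\ph)\le\kappa^{-2}\psi(r).
\end{equation}

We also need the dual functions
\begin{equation}\label{dual}
\psi^*=\frac\la\psi,\qquad\ph_y^*=-\frac{\ph_y'}{\psi}=1-\psi^*\int_{(0,y]}\ph_x\,m(dx).
\end{equation}
If $m((y,\infty))=0$, then $\ph_y^*=0$. Otherwise \eqref{energy} shows that $\psi_x(r)$ is bounded away from zero for $0\le x\le y$, and $d\ph_x^*=-(\la/\psi_x)\ph_x^*\,m(dx)$. If $m_c$ denotes the continuous part of $m$, it follows that
\begin{equation}\label{expdual}
\ph_y^*=\exp\Big(-\int_0^y\frac{\la}{\psi_x}\,m_c(dx)-\sum_{0<x\le y}\log\Big(1+\frac{\la\,m(\{x\})}{\psi_x}\Big)\Big).
\end{equation}
Hence $\ph_y$, and $\ph^*_y$ when it is not zero, have the form required in Lemma \ref{key}. Representations of this kind are classical for hitting times of diffusions; see \cite{Kent}.

The next estimate is the source of the exponent $\gamma_\omega$. It is akin to the computation of the angle of analyticity of submarkovian semigroups on $L^q$ in \cite{LP}; here $q=1/\gamma_\nu$.

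\begin{lemma}\label{growth}
Let $\pi/2<\nu<\pi$. There is $C_\nu$, independent of the string, such that for $\la\in S_\nu$ and $0\le x\le y$,
\[
\Big|\frac{\ph_y(\la)}{\ph_x(\la)}\Big|\le C_\nu\big(1+(y-x)\psi_x(r)\big)^{\gamma_\nu},\qquad
|\ph_y^*(\la)|\le C_\nu\big(1+M(y)\psi^*(r)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{total}, $\int_{(0,y]}|\ph|\,dm\le\kappa^{-1}(M(y)/\psi^*(r))^{1/2}$. With \eqref{dual} and \eqref{sector}, this gives the second bound.

The proof of the first uses only \eqref{energy}, so after translating and normalizing we may take $x=0$. If $|\vartheta|\le\pi/2$, then $\Re\psi_t\ge0$ for all $t$, and $|\ph|\le1$. By symmetry it remains to consider $\pi/2<\vartheta<\nu$. Put $E(t)=\int_t^\infty|\ph'|^2$ and write $\psi_t(\la)=\varrho e^{i\tau}$, where $\varrho\ge0$ and $\tau$ depend on $t$. Multiplying \eqref{energy} by $e^{-i\vartheta}$ and taking imaginary parts, we obtain
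\[
E\sin\vartheta=\varrho|\ph|^2\sin(\vartheta-\tau).
\]
Also $E'=-\varrho^2|\ph|^2$ and $|\ph|'=-\varrho|\ph|\cos\tau$ almost everywhere. Hence, for $p=2\sin\nu/(1-\sin\nu)$,
\[
(|\ph|^pE)'=-\varrho^2|\ph|^{p+2}\Big(1+p\,\frac{\cos\tau\sin(\vartheta-\tau)}{\sin\vartheta}\Big).
\]
Now $2\cos\tau\sin(\vartheta-\tau)=\sin\vartheta+\sin(\vartheta-2\tau)\ge\sin\vartheta-1$, and $p\le2\sin\vartheta/(1-\sin\vartheta)$. So $|\ph|^pE$ is nonincreasing.

Suppose that $|\ph(y)|=2h>2$, and choose $t<y$ with $|\ph(t)|=h$. Then
\[
h^2\le|\ph(y)-\ph(t)|^2\le yE(t)\le yE(0)h^{-p}.
\]
Since $p+2=1/\gamma_\nu$ and $E(0)\le\kappa^{-2}\psi(r)$, the lemma follows.
\end{proof}

The following real-variable estimates are classical in substance (compare \cite{KW}).

\begin{lemma}\label{real}
Let $\la=r>0$ and $v=-\ph'$. For $0\le a<b$,
\begin{equation}\label{steps}
\ph(a)\ge(b-a)v(b),\qquad v(a)\ge r\big(M(b)-M(a)\big)\ph(b).
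\end{equation}
For $y>0$ we have $\psi(r)\le y^{-1}+rM(y)$, and
\begin{equation}\label{kac}
\begin{aligned}
y\psi(r)\le\tfrac12\ &\Longrightarrow\ M(y)\psi^*(r)\le2,\\
y\psi(r)\ge2\ &\Longrightarrow\ M(y)\psi^*(r)\ge\tfrac12.
\end{aligned}
\end{equation}
Finally, $\ph_y(r)\le C_{N,\delta}(1+r)^{-N}$ for $y\ge\delta>0$ and every $N$.
\end{lemma}

\begin{proof}
Both $\ph$ and $v$ are nonnegative and nonincreasing, with $d\ph=-v\,dy$ and $dv=-r\ph\,dm$. This gives \eqref{steps}. Next,
\[
\psi(r)=v(y)+r\int_{(0,y]}\ph\,dm\le y^{-1}+rM(y),
\]
which yields the second implication. If $y\psi(r)\le1/2$, then $\ph(y)\ge1/2$ by convexity, and \eqref{steps} gives $\psi(r)=v(0)\ge rM(y)/2$. This is the first implication.

Since $M(0+)=0<M(y)$ for $y>0$, there are points $0=x_0<z_0<x_1<z_1<\dots<x_N=\delta$ with $M(z_j)<M(x_{j+1})$. By \eqref{steps}, $\ph(x_j)\ge c_jr\ph(x_{j+1})$ with $c_j>0$ independent of $r$. Multiplying these inequalities proves the last claim.
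\end{proof}

The difference quotient in \eqref{quotient} is governed by
\begin{equation}\label{q}
q_y=\frac{1-\ph_y}{y\psi}=\frac1y\int_0^y\ph_x^*\,dx.
\end{equation}

\begin{proposition}\label{norms}
Let $\pi/2<\theta<\pi$. In {\rm(i)} and {\rm(ii)} the constant is independent of the string.
\begin{itemize}
\item[(i)] $\displaystyle\Big\|\frac{\ph_y}{1+y\psi}\Big\|_\theta+\Big\|\frac{\ph_x^*}{1+M(y)\psi^*}\Big\|_\theta\le C_\theta$ for $0<x\le y$.
\item[(ii)] $\|q_y\|_\theta\le C_\theta$ for $y>0$.
\item[(iii)] $(\ph_y^*-1)(1+\la)^{-2}$ and $(q_y-1)(1+\la)^{-2}$ tend to $0$ in $\Hc_\theta$ as $y\to0^+$.
\item[(iv)] For each integer $k\ge0$, the map $y\mapsto\la^k\ph_y$ is continuous from $(0,\infty)$ to $\Hc_\theta$, and $\ph''=\la\ph\,m$ holds as an equation in $\Hc_\theta$. If $\gamma>\gamma_\theta$, then $\|\ph_y\|_\theta\le Cy^\gamma$ for $y\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
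(i) By \eqref{exp} and \eqref{expdual}, each of the two functions is zero or has the form $e^{-\Psi}$ of Lemma \ref{key}. By Lemma \ref{growth} and \eqref{sector}, they are bounded by $C_\nu$ on $S_\nu$ for $\theta<\nu<\pi$. Apply Lemma \ref{key}.

(ii) Choose $r_0$ with $y\psi(r_0)=1/2$. Then $M(y)\psi^*(r_0)\le2$ by \eqref{kac}. We have two factorizations,
\[
q_y=\big(1+M(y)\psi^*\big)\cdot\frac1y\int_0^y\frac{\ph_x^*\,dx}{1+M(y)\psi^*}
=\Big(1+\frac1{y\psi}\Big)\cdot\frac{1-\ph_y}{1+y\psi}.
\]
In both, the second factor has norm at most $C_\theta$, by (i) and Fubini's theorem. Fix a ray in $S_\theta$. By \eqref{sector}, the supremum and the total variation of $1+M(y)\psi^*$ on the part $r\le r_0$ of the ray are at most $C_\theta$. The same holds for $1+1/(y\psi)$ on the part $r\ge r_0$. Use the first factorization on the first part and the second on the other.

(iii) By (i) and \eqref{atoms}, $\ph_x/(1+\la)$ is bounded in $\Hc_\theta$ for $0<x\le1$, and $\psi^*/(1+\la)\in\Hc_\theta$. So \eqref{dual} gives $\|(\ph_y^*-1)(1+\la)^{-2}\|_\theta\le CM(y)$ for $y\le1$. By \eqref{q}, the same bound holds with $q_y$ in place of $\ph^*_y$.

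(iv) Take $\theta<\theta_1<\nu<\pi$ with $\gamma_\nu\le\gamma$. By Lemma \ref{growth}, $F=\ph_y/(1+\la)$ is bounded by $C(1+y)^{\gamma}$ on $S_\nu$. The pointwise bound of Lemma \ref{key} and the last claim of Lemma \ref{real} give, for every $N$,
\begin{equation}\label{decay}
|\ph_y(\la)|\le C_{N,\delta}(1+y)^\gamma(1+r)^{-N},\qquad\la\in S_{\theta_1},\ y\ge\delta.
\end{equation}
A second application of Lemma \ref{key}, now to $\ph_y$, shows that $\|\ph_y\|_\theta\le C_\delta(1+y)^\gamma$ for $y\ge\delta$.

Let $k\ge1$. By \eqref{decay} and Cauchy's estimates, $|\la^k\ph_y|\le C\min(r,1/r)$ and $|\partial_\la(\la^k\ph_y)|\le C(1+r)^{-2}$ on $S_\theta$, locally uniformly in $y>0$. Since $\ph_y$ depends continuously on $y$, uniformly on compact subsets of $S_\pi$, the map $y\mapsto\la^k\ph_y$ is continuous in $\Hc_\theta$. Finally, for $0<a\le y\le b$, $a<b$,
\[
\ph_y=\frac{b-y}{b-a}\,\ph_a+\frac{y-a}{b-a}\,\ph_b-\int_a^bg(y,x)\,\la\ph_x\,m(dx),
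\]
where $g$ is the Dirichlet Green function of $-d^2/dy^2$ on $[a,b]$. The integral converges in $\Hc_\theta$ by the case $k=1$. This proves the case $k=0$ and the equation.
\end{proof}

\section{Bernstein functions of sectorial operators}\label{Sec:calculus}

We use the following result \cite[Theorem 1.2]{BGT}. The norm there is equivalent to ours.

\begin{theorem}[Batty, Gomilko and Tomilov]\label{calculus}
Let $L$ be sectorial of angle $\omega$ and let $\omega<\theta<\pi$. There is a bounded algebra homomorphism $g\mapsto g(L)$ from $\Hc_\theta$ to the bounded operators on $X$ which sends $(z+\la)^{-1}$ to $(z+L)^{-1}$ for $z\in S_{\pi-\theta}$.
\end{theorem}

Since $R$ is injective, the homomorphism is unital. We record three consequences.

$\bullet$ If $g$ and $\la g$ belong to $\Hc_\theta$, then $g(L)=R\,((1+\la)g)(L)$. So $g(L)$ maps $X$ into $\D(L)$, and $Lg(L)=(\la g)(L)$.

$\bullet$ If $g$ is holomorphic and $O(\min(r,1/r))$ on a sector larger than $S_\theta$, then
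\begin{equation}\label{dunford}
g(L)=\frac1{2\pi i}\int_{\partial S_\theta}g(\la)(\la-L)^{-1}\,d\la.
\end{equation}
Indeed, Cauchy's formula over the boundary of an intermediate sector converges in $\Hc_\theta$. One applies the homomorphism and then moves the contour.

$\bullet$ If $(g_y)$ is bounded in $\Hc_\theta$ and $(g_y-g)(1+\la)^{-2}\to0$ for some $g\in\Hc_\theta$, then $g_y(L)\to g(L)$ strongly, because $R^2$ has dense range.

\begin{lemma}\label{graph}
Let $B=(\psi/(1+\la))(L)$. Then $B=\psi(L)R$. For $f,g\in X$, we have $Bf=Rg$ if and only if $f\in\D(\psi(L))$ and $\psi(L)f=g$.
\end{lemma}

\begin{proof}
By \eqref{atoms}, $B=\int L(s+L)^{-1}R\,\mu(ds)$. The set $\{(f,g):Bf=Rg\}$ is the graph of a closed operator. It contains the pairs $(Rh,Bh)$, $h\in X$, so this operator extends $\psi(L)$. If $(f,g)$ is in the set, so is $(n(n+L)^{-1}f,n(n+L)^{-1}g)$. These pairs have first entry in $\D(L)$ and converge to $(f,g)$.
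\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{scaling}}\label{Sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $\omega<\theta<\pi$ and put $u(y)=\ph_y(L)f$. By Proposition \ref{norms}(iv) and Theorem \ref{calculus}, $u$ is continuous with values in every $\D(L^k)$, and $u''=Lu\,m$. From \eqref{q},
\begin{equation}\label{basic}
R\,\frac{f-u(y)}y=q_y(L)Bf.
\end{equation}
The operators $q_y(L)$ are uniformly bounded by Proposition \ref{norms}(ii), so the boundary condition holds. On each sector of angle less than $\pi$,
\begin{equation}\label{rho}
|\rho_y(\la)|\le C_y\min(r,1/r).
\end{equation}
For $r\le1$ this follows from \eqref{volterra} and Lemma \ref{growth}, and for $r\ge1$ from \eqref{decay}. Now \eqref{dunford} gives \eqref{formula}. By Cauchy's theorem, $u$ is then independent of $\theta$. Choosing $\theta$ with $\gamma_\theta<\gamma$, we get $\|u(y)\|\le Cy^\gamma\|f\|$ for $y\ge1$.

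\emph{Uniqueness.} We combine a cutoff in $y$ with a contour integral of the kind used by G. Da Prato and P. Grisvard \cite{DG} for sums of operators. Let $u$ be a solution with $f=0$ and $\|u(y)\|=O(y^\gamma)$. Put $w=R^2u$. Then $w$ and $Lw=(1-R)Ru$ extend continuously by zero to $y=0$, and $w''=Lw\,m$. In particular, $w'$ has bounded variation near $0$. Choose $\omega<\theta<\nu<\pi$ with $\gamma+\gamma_\nu<1$, and fix $x>0$.

For $\la\in S_\nu$, let $G\in V_0$ be defined by $\E_\la(G,v)=\overline{v(x)}$ for all $v\in V_0$. It is holomorphic in $\la$, and $-G''+\la G\,m=\delta_x$. Since $|v(y)|^2\le y\,\E_r(v,v)$ on $V_0$, \eqref{coercive} gives
\[
|G(y)|\le C\sqrt{xy},\qquad y\ge0,\ \la\in S_\nu.
\]
On $[x,\infty)$ we have $G=G(x)\ph/\ph(x)$. Indeed, the difference $D$, extended by zero to $[0,x]$, lies in $V_0$ and satisfies $\E_\la(D,D)=0$. So by Lemma \ref{growth},
\[
|G(y)|\le C_x(1+r)^{1/2}(1+y)^{\gamma_\nu},\qquad y\ge x.
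\]
Let $Y>2x+1$. Take a real cutoff $\zeta$ supported in $[Y/2,3Y]$, equal to $1$ on $[Y,2Y]$, with $|\zeta'|\le C/Y$. The equation $\E_\la(G,\zeta^2G)=0$ gives $\kappa\|\zeta G'\|_{L^2}\le2\|\zeta'G\|_{L^2}$. Hence
\[
\int_Y^{2Y}|G'|\,dy\le C_x(1+r)^{1/2}Y^{\gamma_\nu}.
\]

Now let $\eta$ be smooth, equal to $1$ on $[0,Y]$ and to $0$ on $[2Y,\infty)$, with $|\eta'|\le C/Y$ and $|\eta''|\le C/Y^2$. Integrate $w''=Lw\,m$ by parts twice against $\eta G$. There are no boundary terms, because $G(0)=0$ and $w(0)=0$. We obtain
\begin{equation}\label{green}
w(x)=(\la-L)H(\la)+Z(\la),
\end{equation}
where
\[
H(\la)=\int\eta Gw\,dm,\qquad Z(\la)=\int_Y^{2Y}(\eta''G+2\eta'G')w\,dy.
\]
For fixed $Y$, the function $H$ is bounded and holomorphic on $S_\nu$. The estimates above give $\|Z(\la)\|\le C(1+r)^{1/2}Y^{\gamma+\gamma_\nu-1}$. Apply $(2\pi i)^{-1}\la(1+\la)^{-3}(\la-L)^{-1}$ to \eqref{green} and integrate over $\partial S_\theta$. The term containing $H$ vanishes by Cauchy's theorem. By \eqref{dunford},
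\[
\|LR^3w(x)\|\le CY^{\gamma+\gamma_\nu-1}\int_0^\infty(1+r)^{-5/2}\,dr.
\]
Letting $Y\to\infty$ gives $Lw(x)=0$. Since $x$ is arbitrary, $w''=0$, so $w(y)=yg$ for some $g\in X$. As $\gamma<1$, we have $g=0$, and therefore $u=0$.

\emph{The boundary limits.} Return to $u(y)=\ph_y(L)f$. By Proposition \ref{norms}(ii) and (iii), $q_y(L)\to1$ strongly as $y\to0^+$. If $f\in\D(\psi(L))$, then \eqref{basic} and Lemma \ref{graph} give
\[
\frac{f-u(y)}y=q_y(L)\psi(L)f.
\]
This proves \eqref{quotient}, with a constant independent of the string. Conversely, if the quotients converge weakly to $g$ along a sequence tending to $0$, then \eqref{basic} gives $Rg=Bf$. So $f\in\D(\psi(L))$.

For $0<y\le1$, the functions
\[
-\frac{\ph_y'}{1+\la}=\frac{\ph_y^*}{1+M(1)\psi^*}\cdot\frac{\psi+M(1)\la}{1+\la}
\]
are bounded in $\Hc_\theta$, by Proposition \ref{norms}(i). They equal $\ph_y^*\psi/(1+\la)$, so part (iii) shows that $-\ph'_y(L)R\to B$ strongly. This is \eqref{neumann} for $f\in\D(L)$. The converse part of the theorem was deduced in Subsection \ref{optimal}.
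\end{proof}

\begin{proof}[Proof of Theorem \ref{scaling}]
The function $\psi$ is an increasing bijection of $(0,\infty)$. For $s\ge1$ and $q=\psi(sr)/\psi(r)$, we have $\psi^*(sr)/\psi^*(r)=s/q$. So \eqref{kac} gives
\begin{equation}\label{transfer}
M\Big(\frac2{\psi(r)}\Big)\ge\frac s{4q}\,M\Big(\frac1{2\psi(sr)}\Big),\qquad
M\Big(\frac1{2\psi(r)}\Big)\le\frac{4s}q\,M\Big(\frac2{\psi(sr)}\Big).
\end{equation}

(i) In this part $y$ ranges over all small positive numbers if \eqref{upper} holds for $r\ge1$, and over $(0,\infty)$ if it holds for all $r>0$. Let $t>4$, and choose $r,s$ with $ty=2/\psi(r)$ and $y=1/(2\psi(sr))$. Then $q=t/4$, and \eqref{upper} gives $s\ge(t/(4K))^{1/\beta}$. By \eqref{transfer}, $M(ty)\ge(s/t)M(y)$. As $\beta<1$, we can fix $t$ so that
\begin{equation}\label{increase}
M(ty)\ge2M(y).
\end{equation}

Now let $r>0$ be arbitrary and fix $N$. Put $T=y\psi(r)$ and $x_j=(2t)^{-j}y$. If $T\ge2(2t)^N$, then $rM(x_j)\ge\psi(r)/2$ for $j\le N$, by \eqref{kac}. Also $M(2x_{j+1})\le M(x_j)/2$. So for $\la=r$ and $j<N$, \eqref{steps} gives
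\[
\ph(x_{j+1})\ge x_{j+1}v(2x_{j+1})\ge\tfrac12x_{j+1}rM(x_j)\ph(x_j)\ge c_NT\ph(x_j).
\]
Thus $\ph_y(r)\le C_N(1+y\psi(r))^{-N}$ for all $r>0$. Apply the pointwise bound of Lemma \ref{key} to $F=\ph_y/(1+y\psi)$, with $N$ so large that $cN\ge1$. It follows that $\ph_y$ is bounded, uniformly in $y$, on every sector of angle less than $\pi$. By Lemma \ref{key} again, $\|\ph_y\|_\theta\le C$, and so $\|U(y)\|\le C$. Since $U(y)f\to f$ on the dense set $\D(L)$, this proves (i).

(ii) For small $y$, choose $r\ge1$ and $s$ with $2y=1/(2\psi(r))$ and $y=2/\psi(sr)$. Then $q=8$, and $s\le(8K)^{1/\beta}$ by \eqref{lower}. So \eqref{transfer} gives $M(2y)\le DM(y)$ for small $y$, with a constant $D\ge1$.

Put $x_0=y$ and $x_{j+1}=2^{-k}x_j$, where $k$ is the least positive integer with $M(2^{-k}x_j)\le M(x_j/2)/2$. Then $M(x_{j+1})\ge M(x_j)/(2D^2)$. Let $r>0$ and $T=M(y)\psi^*(r)$. If $T>2(2D^2)^N$, then $x_j\psi(r)>1/2$ for $j\le N$, by \eqref{kac}. So for $j<N$, \eqref{steps} gives
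\[
v(x_{j+1})\ge\frac r2M(x_j/2)\,\ph(x_j/2)\ge\frac{rx_jM(x_j)}{4D}\,v(x_j)\ge c_NTv(x_j).
\]
Thus $\ph_y^*(r)\le C_N(1+M(y)\psi^*(r))^{-N}$. Arguing as in (i) with $F=\ph_y^*/(1+M(y)\psi^*)$, we get $\|\ph_y^*\|_\theta\le C$ for small $y$. By Proposition \ref{norms}(iii), $\ph_y^*(L)\to1$ strongly. The identity $-Ru'(y)=\ph_y^*(L)Bf$ and Lemma \ref{graph} now give both implications.

(iii) Suppose that \eqref{increase} held for some $t>1$ and all $y>0$. Then $M(ay)\ge\frac12a^\delta M(y)$ for all $a\ge1$, with some $\delta>0$. The second inequality in \eqref{transfer} would give $\frac12(q/4)^\delta\le4s/q$ whenever $q\ge4$. This implies \eqref{upper} for all $r>0$, with $\beta=1/(1+\delta)$, contrary to the hypothesis. Hence there are intervals $(a_n,b_n)$ with
\[
b_n/a_n\to\infty,\qquad M(b_n)\le2M(a_n).
\]
If $M$ is bounded, take $a_n=a$ and $b_n=(n+1)a$, where $M(\infty)\le2M(a)$, and let $\mathcal I$ consist of the single interval $(a,\infty)$. If $M$ is unbounded, shrink the intervals and pass to a subsequence so that $b_n\to0$ or $a_n\to\infty$. For a further subsequence, the closed intervals are disjoint and any two of the numbers $M(a_n)$ differ by a factor of at least $2$. Let $\mathcal I$ be this family.

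For each $(a,b)\in\mathcal I$, move the mass $m((a,b))$ to the point $a$, and then put the measure $aM(a)y^{-2}dy$ on $(a,b)$. Call the result $\tilde m$. The mass added to $(a,b)$ is at most $M(a)$, and the sum of these numbers over $a\le y$ is at most $2M(y)$. Therefore $M\le\tilde M\le4M$, and $\tilde m$ is a string. Lemma \ref{real}, with $y=1/(2\psi(r))$, gives
\[
\tilde\psi(r)\le y^{-1}+4rM(y)\le10\psi(r).
\]
Exchanging the two strings gives $\psi\le4\tilde\psi$.

Let $\la_n=\varepsilon e^{i\omega}/(a_nM(a_n))$ and $\phi_n(y)=\tilde\ph_y(\la_n)$. By \eqref{total} and Lemma \ref{real},
\[
|1-\phi_n(a_n)|^2\le C_\omega a_n\tilde\psi(|\la_n|)\le C_\omega\big(a_n/b_n+8\varepsilon\big).
\]
On $(a_n,b_n)$ we have $\phi_n''=\varepsilon e^{i\omega}y^{-2}\phi_n$, so
\[
\phi_n(y)=c_n^+(y/b_n)^{p_+}+c_n^-(y/b_n)^{p_-},\qquad p_\pm=\tfrac12\pm\sqrt{\tfrac14+\varepsilon e^{i\omega}}.
\]
Since $\cos\omega<0$, we can fix $\varepsilon$ so small that $\Re p_+>\Re p_->0$ and $|\phi_n(a_n)|\ge1/2$ for large $n$. Then $|c_n^+|+|c_n^-|\ge\frac12(b_n/a_n)^{\Re p_-}\to\infty$. The two powers are linearly independent on $[1/2,1]$, so $\sup_{[b_n/2,b_n]}|\phi_n|\to\infty$.

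Let $L$ be the diagonal operator on $\ell^2$ with entries $\la_n$. For the string $\tilde m$, the operator $U(y)$ is diagonal with entries $\phi_n(y)$. Thus $\sup_y\|U(y)\|=\infty$, and $U(y)f$ is unbounded for some $f$. By uniqueness, there is no bounded solution with this datum.
\end{proof}

\begin{remark}\label{weak}
If $M(y)=1/\log(1/y)$ near $0$, the last construction can be carried out with $b_n\to0$. It then gives a datum $f$ with $\limsup_{y\to0^+}\|u(y)\|=\infty$.
\end{remark}

\section{Appendix: The remaining complete Bernstein functions}

A general complete Bernstein function is $a+b\la+\psi$, with $\psi$ as in \eqref{cbf} but possibly bounded. For $f\in\D(L)$, the first two terms add the local expression $af+bLf$ to the boundary operator, as in \cite{HL}. So only bounded $\psi\ne0$ remain. In Krein's correspondence they come from the measures $m\ne0$ which vanish near the origin.

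For these measures and $f\in\D(L)$, there is again a unique solution in each class \eqref{range}, and the limits in \eqref{quotient} and \eqref{neumann} hold. Indeed, Lemmas \ref{growth} and \ref{graph}, Proposition \ref{norms}(i) and the proof of uniqueness do not use that $M$ is positive near $0$. As $\psi$ is bounded, Lemmas \ref{key} and \ref{growth} give $\|\ph_y\|_\theta\le C(1+y)^\gamma$ for all $y\ge0$ and $\gamma>\gamma_\theta$. By Proposition \ref{norms}(i), $\ph_y'/(1+\la)$ is bounded in $\Hc_\theta$ on bounded intervals. Hence $\ph_y/(1+\la)$ is locally Lipschitz in $y$, and $U(y)=\ph_y(L)$ is strongly continuous on $[0,\infty)$. Divide \eqref{volterra} by $(1+\la)^2$, apply Theorem \ref{calculus} and cancel $R^2$. This gives
\[
U(y)f=f-y\psi(L)f+\int_{(0,y]}(y-x)\,U(x)Lf\,m(dx),\qquad f\in\D(L),
\]
from which the equation and both limits follow.

\end{document}
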